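\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}
\newcommand{\sm}{\setminus}

\title{Hamilton circles in 5-connected planar graphs\\
and in planar Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every locally finite 5-connected planar graph has a Hamilton
circle, with no restriction on its ends or its faces. This establishes Bruhn's
conjecture up to one unit of connectivity. We also disprove the conjecture of
Georgakopoulos and Mohar that every 3-connected planar Cayley graph has a
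Hamilton circle.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Tutte \cite{Tu} proved that every finite 4-connected planar graph is
hamiltonian. For a locally finite graph $G$, the counterpart of a Hamilton cycle
is a \emph{Hamilton circle}: a simple closed curve through all vertices in the
end-compactification $|G|$. This notion was introduced with the following
conjecture, see \cite[Conjecture 4.17]{DiSur}.

\begin{conjecture}[Bruhn]\label{conB}
Every locally finite 4-connected planar graph has a Hamilton circle.
\end{conjecture}

The published results towards it restrict the behaviour of the graph at
infinity. Yu \cite{Yu} found spanning double rays in 4-connected planar graphs
with one or two ends, which settles the 1-ended case. Cui, Wang and Yu
\cite{CWY} proved the conjecture for graphs that can be drawn in the plane
without accumulation points of vertices. Bruhn and Yu \cite{BY} proved it for
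6-connected graphs with finitely many ends. As far as we know, no fixed
connectivity has been shown to suffice for all locally finite planar graphs. We
prove that connectivity five does.

\begin{theorem}\label{five}
Every locally finite 5-connected planar graph has a Hamilton circle.
\end{theorem}

The graph may have uncountably many ends, and all of its faces may be infinite.
We do not prove Conjecture~\ref{conB} in full, but we use the extra unit of
connectivity only close to certain ends. Call an end \emph{facial} if it lies on
the boundary of a face of $|G|$, embedded in the sphere. Call a vertex set
\emph{sound} if each of its non-empty subsets $W$ has at least five neighbours
in $G-W$.

\begin{theorem}\label{main}
Let $G$ be a locally finite 4-connected planar graph in which every facial end
has a neighbourhood whose vertex set is sound. Then any two edges with a common
endvertex lie on a Hamilton circle.
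\end{theorem}

If $G$ is 5-connected, then the vertices at distance at least two from a fixed
vertex form a sound set, so Theorem~\ref{five} follows. Theorem~\ref{main} also
shows that a counterexample to Conjecture~\ref{conB} must have sets with only
four neighbours arbitrarily close to some facial end.

\subsection{The conjecture of Georgakopoulos and Mohar}

Graphs with infinitely many ends and infinite faces occur naturally among planar
Cayley graphs. The classification of the cubic ones by Georgakopoulos
\cite{cubic} even contains 3-connected examples with no finite face. One
motivation for that classification was the following.

\begin{conjecture}[Georgakopoulos and Mohar \cite{cubic}]\label{conGM}
If a Cayley graph with respect to a finite generating set is planar and
3-connected, then it has a Hamilton circle.
\end{conjecture}

See \cite{MR} for related work. Theorem~\ref{five} confirms
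Conjecture~\ref{conGM} for all 5-connected Cayley graphs. As stated, however,
the conjecture is false.

\begin{theorem}\label{counter}
There is an 8-regular 3-connected planar Cayley graph with no Hamilton circle.
\end{theorem}

\subsection{Structure of the proof}

Theorem~\ref{counter} has a short proof, given in Section~\ref{secEx}. The
remaining sections prove Theorem~\ref{main}.

Our starting point is Thomassen's proof \cite{Th} of Tutte's theorem. There one
deletes a path on the outer boundary, finds a path in the rest of the graph, and
reroutes the boundary path through the pieces that were missed. In an infinite
graph the boundary path may run through ends. The remaining graph has the same
ends on its boundary, so repeating the step produces a curve that visits them
more than once.

To prevent this we delete, along with the boundary arc, a neighbourhood of the
ends on it. The deleted set must then be traversed in its own right, and this
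forces us to prescribe arbitrarily many boundary edges, whereas Thomassen's
induction allows only one. In Section~\ref{secCap} we choose the neighbourhood
by a minimum cut argument, so that the endvertices of the prescribed edges can
be joined to the opposite boundary by disjoint paths. In Section~\ref{secSplit}
we show that the induction can carry any number of edges linked in this way. In
Section~\ref{secLim} we prove that the resulting infinite recursion reaches
every vertex and converges to an arc.

\section{Definitions}

\subsection{Graph-theoretical concepts}

Our terminology is that of \cite{Di}. Graphs are simple and locally finite, and
paths are finite. We often identify a vertex set with the subgraph it induces.
The \emph{neighbours} of a vertex set $W$ are the vertices outside $W$ adjacent
to $W$. They form the set $N(W)$, and those in a subgraph $H$ form $N_H(W)$.

If $a,b$ lie in one component of $H$, the \emph{$a$--$b$ chain} of $H$ consists
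of the blocks that share an edge with an $a$--$b$ path; if $a=b$, it is the
single vertex $a$. The \emph{terminals} of such a block are the two vertices at
which the path enters and leaves it. A path between two vertices of the chain
stays in the chain. Hence every component of the rest of $H$ has at most one
neighbour in the chain.

\subsection{Ends and arcs}

An end \emph{lives in} a vertex set $W$ if all vertices of one of its
neighbourhoods belong to $W$. An \emph{arc} or \emph{circle} is a homeomorphic
image of $[0,1]$ or $S^1$ in $|G|$. We also allow a single vertex as an arc. An
arc \emph{in} a subgraph is an arc in its closure. We write $aLb$ for the subarc
of $L$ between $a$ and $b$. The words `before', `after', `first' and `last'
refer to the order along an $x$--$y$ arc from $x$ to $y$.

\section{Known facts}

Besides Menger's theorem and K\"onig's infinity lemma we need two results.

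\begin{theorem}[Richter and Thomassen \cite{RT}]\label{RT}
If $H$ is locally finite, planar and 2-connected, then $|H|$ embeds in the
sphere, and in every such embedding each face is bounded by a circle.
\end{theorem}

\begin{lemma}[{\cite[Chapter 8]{Di}}]\label{jump}
If $N(W)$ is finite, then $G[W]$ and $G-W$ have disjoint closures in $|G|$, and
every arc meeting both contains an edge between them.
\end{lemma}

We will use some consequences of Lemma~\ref{jump} without comment. Suppose that
$N(W)$ is finite. Then the vertices of an arc in $G[W]$ belong to one component
of $G[W]$, and an $a$--$b$ arc in $G[W]$ runs through the blocks of the $a$--$b$
chain in order. If $G[W]$ is connected, its closure is a copy of its own
end-compactification.

\section{A non-hamiltonian planar Cayley graph}\label{secEx}

The example is a tree amalgamation in the sense of Mohar \cite{Mo}. It fails to
be hamiltonian for lack of toughness, an obstruction noted for amalgamated
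products in \cite{Ge}.

\begin{proof}[Proof of Theorem~\ref{counter}]
The Cayley graph of $\mathbb Z_6$ with generators $\pm1,\pm2$ is the octahedron
$O$. Let $W$ be the free product of eight groups of order two, with one
generator $s_T$ for each triangle $T$ of $O$. Let $i\in\mathbb Z_6$ act on $W$
by $s_T\mapsto s_{T+i}$. Let $G$ be the Cayley graph of $W\rtimes\mathbb Z_6$
with respect to $\pm1,\pm2$ and the four involutions $s_T$ with $0\in T$.

Then $G$ consists of a copy $O_w=\{w\}\times\mathbb Z_6$ of $O$ for each
$w\in W$, together with the edges from $(w,i)$ to $(ws_T,i)$ for $i\in T$. Thus
the copies are arranged in an 8-regular tree, and neighbouring copies are joined
by a matching between two triangles.

To draw $G$, draw $O_1$. Inside each face $T$ draw $O_{s_T}$ with $T$ as its
outer triangle, reflected if necessary, and add the three matching edges. Each
new copy has seven empty faces, in which we continue in the same way. So $G$ is
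planar. It is 3-connected, because after the deletion of two vertices every copy
is still connected and every matching retains an edge.

Deleting the six vertices of $O_1$ leaves eight components. These vertices would
cut a Hamilton circle into six open arcs, each meeting at most one of the
components by Lemma~\ref{jump}. Hence there is no Hamilton circle.
\end{proof}

\section{General facts regarding discs}

From now on $G$ is as in Theorem~\ref{main}, and $|G|$ is embedded in the
sphere.

\subsection{Discs}

A vertex of an induced subgraph $I$ is \emph{damaged} in $I$ if it has a
neighbour in $G-I$. We call $I$ a \emph{disc} if $I$ is 2-connected, $G-I$ is
non-empty and connected, and only finitely many vertices are damaged in $I$. The
\emph{outer face} of $I$ is the face of its closure that contains $G-I$. By
Theorem~\ref{RT} it is bounded by a circle $\partial I$. An \emph{apex} is a new
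vertex joined to finitely many vertices of $\partial I$; adding one keeps $I$
planar.

\begin{lemma}\label{disc}
Let $I$ be a disc.
\begin{enumerate}[\rm(i)]
\item If the distinct vertices $a,b,c,d$ lie on $\partial I$ in this cyclic
order, then every $a$--$c$ arc in $I$ meets every $b$--$d$ arc in $I$.
\item All damaged vertices lie on $\partial I$. Every non-empty set of undamaged
vertices has at least four neighbours in $I$.
\item Let $B\subseteq I$ be a disc. Every vertex or edge of $\partial I$ that
belongs to $B$ lies on $\partial B$. If both edges of $\partial I$ at $v$ belong
to $B$, then $v$ has no neighbour in $I-B$.
\item Every end on $\partial I$ is a facial end of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from the Jordan curve theorem, and (ii) from the
definition and the 4-connectedness of $G$.

For (iii), note that the outer face of $B$ contains that of $I$, as well as
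$I-B$. Since $\partial B$ is a circle, the outer face of $B$ occupies just one
angle at $v$. This is the outer angle of $I$, which contains no edge of $I$.

For (iv), let $\omega$ be an end on $\partial I$. By Lemma~\ref{jump}, some
neighbourhood of $\omega$ in the sphere meets $|G|$ only in the closure of $I$.
The outer face of $I$ is a Jordan domain, so it has a connected subset within
this neighbourhood whose closure contains $\omega$. That subset lies in a face
of $|G|$.
\end{proof}

When we say that two arcs or connected sets \emph{would cross}, we mean that
they contradict Lemma~\ref{disc}(i).

\subsection{Tasks and routes}

A \emph{task} $(I,x,y,F)$ consists of a disc $I$, two distinct damaged vertices
$x,y$ called \emph{terminals}, and a finite set $F$ of \emph{marked} edges lying
on one of the two $x$--$y$ arcs of $\partial I$. We denote that arc by $R$ and
the other one by $L$. We also regard a single edge, with its endvertices as
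terminals, as a \emph{trivial} task.

A \emph{route} is an $x$--$y$ arc in $I$ containing $F$. For example, $R$ is a
route. A \emph{gap} of a route $\pi$ is a component of $I-V(\pi)$ with exactly
two neighbours in $I$. The \emph{core} of $\pi$ is the set of vertices of $I$
lying in no gap. A route need not visit its whole core; this will be achieved
only in the limit.

\begin{lemma}\label{gap}
Let $\pi$ be a route of a non-trivial task $(I,x,y,F)$.
\begin{enumerate}[\rm(i)]
\item Only finitely many connected subsets of $I-\{x,y\}$ have exactly two
neighbours in $I$, and each contains a damaged vertex. In particular, the task
has only finitely many possible cores.
\item The core of $\pi$ is connected and has finitely many neighbours in $G$.
\item No gap meets both $R$ and $L$. If a vertex $v$ of $\pi$ lies on one of
these arcs, then no gap meets that arc on both sides of $v$.
\end{enumerate}
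\end{lemma}
\begin{proof}
For (i) we use a standard argument, compare \cite{TW}. Such a set contains a
damaged vertex $v$ by Lemma~\ref{disc}(ii). One of its neighbours, $a$ say, lies
on a fixed $v$--$x$ path. The other lies on a fixed path from $v$ to
$\{x,y\}\sm\{a\}$ in $I-a$. This leaves finitely many possibilities.

It follows that the core has finitely many neighbours. Hence $V(\pi)$ lies in
one component of the core. Every component of $I-V(\pi)$ is adjacent to
$V(\pi)$, which proves (ii). A gap violating (iii) would cross $\pi$.
\end{proof}

A \emph{linkage} of a task is a family of disjoint paths $\Lambda(v)$ in $I$,
one for each endvertex $v$ of a marked edge, such that $\Lambda(v)$ starts at
$v$ and ends on $L$. The paths may be trivial, and may meet $L$ more than once.
As they cannot cross, their last vertices occur along $L$ in the order in which
their first vertices occur along $R$.

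\begin{definition}\label{adm}
A task is \emph{simple} if $|F|\le1$. It is \emph{linked} if $F$ is a matching
with $|F|\ge2$, the set $V(I)$ is sound, and there is a linkage such that one of
the following holds. Here $s$ is the first damaged vertex of $L$ after $x$,
possibly $s=y$.
\begin{enumerate}[\rm(a)]
\item $|F|=2$, and $L$ has a vertex $r$ such that the interior vertices of $xLr$
together have at most one neighbour in $G-I$, and so do the interior vertices of
$rLy$.
\item The interior vertices of $L$ together have at most one neighbour in $G-I$,
and at most one path of the linkage ends strictly between $s$ and $y$.
\item No path of the linkage contains $y$ or a vertex of $L$ after $s$.
\end{enumerate}
A task is \emph{admissible} if it is trivial, simple or linked.
\end{definition}

For each linked task we fix such a linkage and one of the types (a), (b), (c).

\section{Covering the ends on a boundary arc}\label{secCap}

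Let $I$ be a disc. Let $P$ be the union of one or two disjoint subarcs of
$\partial I$ whose endpoints are vertices; we call these subarcs \emph{strands}.
Let $Z\subseteq V(I)$ be a finite connected set containing the damaged vertices
and the endpoints of the strands. Let $U$ be the union of those components of
$I-Z$ in which an end on $P$ lives.

The ends on $P$ form a compact set, and they are facial by
Lemma~\ref{disc}(iv). So by enlarging $Z$ we can ensure that
\claim{U}{$U$ is sound and meets $\partial I$ only in $P$.}

\begin{lemma}\label{cap}
Assume \eqref{U}. There is a set $A$ with $N(A)$ finite and
$A\cup N(A)\subseteq U$ such that the following hold for $X:=A\cup V(P)$.
\begin{enumerate}[\rm(i)]
\item Every end on $P$ lives in $A$. Every component of $A$ meets $P$, and does
so in the vertex set of a subarc.
\item For every component $A_0$ of $A$ there are four disjoint paths in
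$U\sm A$, each joining two vertices of one strand that lie on opposite sides of
$A_0$.
\item Every non-empty connected subset of $A\sm P$ has at least two neighbours
in $X$.
\item Let $D_1,\dots,D_j$ be disjoint connected subsets of $A\sm P$, each with
exactly two neighbours in $X$. If $\Sigma\subseteq X\sm\bigcup_i D_i$ meets
every path in $X$ from $\bigcup_i D_i$ to $P$, then $|\Sigma|\ge2j$.
\end{enumerate}
\end{lemma}

We call the components of $A$ \emph{caps}, and the paths in (ii) their
\emph{guards}.

\begin{proof}
If $P$ contains no end, take $A=\emptyset$. Otherwise, every neighbourhood of an
end $\omega$ on $P$ contains a path joining two vertices of its strand on
opposite sides of $\omega$. Choose four disjoint such paths in $U$, and an open
subarc around $\omega$ lying between the endpoints of each of them. Finitely
many of these subarcs cover the ends on $P$, and hence all but finitely many
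vertices of $P$. Let $Z'\supseteq Z$ be a finite connected subset of $V(I)$
containing the uncovered vertices and the paths belonging to these subarcs.
Define $U'\subseteq U$ from $Z'$ as $U$ was defined from $Z$.

Call $A$ a \emph{candidate} if $N(A)$ is finite, $A\cup N(A)\subseteq U'$, and
every end on $P$ lives in $A$. For example, $U'\sm N(Z')$ is a candidate. Choose
a candidate such that
\begin{enumerate}[({A}1)]
\item $|N(A)|$ is minimum;
\item subject to this, $|N(A)\sm P|$ is minimum;
\item $A$ is inclusion-minimal among the candidates that satisfy (A1) and (A2)
and have the same intersection with $P$.
\end{enumerate}

To see that (A3) can be achieved, note first that components avoiding $P$ can be
discarded. Let $A_1\supseteq A_2\supseteq\cdots$ satisfy (A1), have the same
intersection with $P$, and have no such components. Put $A^*=\bigcap_n A_n$.
Each vertex of $N(A^*)$ lies in $N(A_n)$ for all large $n$. So $N(A^*)$ is
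finite, and avoids $A_n$ for large $n$. Then $A^*$ is a union of components of
$A_n$ that contains $A_n\cap P$, whence $A^*=A_n$. Thus every such sequence is
eventually constant.

Let $Q$ be the component of $I-(A\cup N(A))$ containing the connected set
$V(I)\sm U'$. The set $V(I)\sm(Q\cup N_I(Q))$ is a candidate whose neighbours
lie in $N_I(Q)\subseteq N(A)$. So by (A1),
\claim{Q}{every vertex of $N(A)$ has a neighbour in $Q$.}

Let $a,b\in P$ lie in the same cap. One of the two $a$--$b$ arcs of $\partial I$
avoids $Q\cup N(A)$, as otherwise \eqref{Q} gives a path that would cross the
cap. This arc lies in the cap. It contains no endpoint of a strand, so it lies
in $P$. This proves (i), and (ii) follows from the choice of $Z'$.

The other two assertions rest on the following inequality.
\claim{ineq}{Let $Y\subseteq A\sm P$ be non-empty. Suppose that $\Sigma=N_X(Y)$
is finite and $Y\cup\Sigma$ is connected. Then $|N(Y)\sm X|\le|\Sigma|+1$.}

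Let $A'$ be the union of those components of $A\sm(Y\cup\Sigma)$ that meet $P$.
As $Y$ avoids $P$ and has finitely many neighbours, $A'$ is a candidate. Its
neighbours lie in $N(A)\cup(\Sigma\cap A)$.

Put $\Phi=N(Y)\sm X$, a subset of $N(A)\sm P$. At most two vertices of $\Phi$
have a neighbour in $A'$. Indeed, an apex makes $A'$ connected, and three such
vertices would form a $K_{3,3}$ minor with this connected set, $Y\cup\Sigma$ and
$Q$. Hence
\[ |N(A')|\le |N(A)|-(|\Phi|-2)+|\Sigma\cap A|. \]
If $|\Phi|\ge|\Sigma|+2$, then (A1) forces equality throughout. So
$\Sigma\subseteq A$, and $N(A')$ arises from $N(A)$ by exchanging $|\Sigma|$
vertices of $\Phi$ for the vertices of $\Sigma$. This contradicts (A2) if
$\Sigma$ meets $P$, and (A3) otherwise. So \eqref{ineq} holds.

By \eqref{ineq}, a set violating (iii) would have at most three neighbours in
$G$. As $U$ is sound, (iii) follows.

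For (iv), consider the bipartite graph in which each $D_i$ is joined to its
neighbours outside $X$. We claim that
\claim{forest}{this bipartite graph is a forest.}

Suppose it has a cycle, passing through $D_1,\dots,D_k$ say, where $k\ge2$. Let
$X_0$ be the set of vertices joined to $P$ by a path in
$X\sm(D_1\cup\dots\cup D_k)$. At least two of $D_1,\dots,D_k$ have a neighbour
in $X_0$. For if only $D_1$ had one, then the component of $X\sm X_0$ containing
$D_2$ would also contain $D_1$ and one of the two vertices of $N_X(D_1)$. It
would thus have at most one neighbour in $X$, contrary to (iii).

So there are $D_a\neq D_b$ on the cycle with paths to $P$ through $X_0$. We stop
these paths at their first vertices on $P$, so that they lie in $A\cup N(A)$ and
avoid $Q$. Add an apex adjacent to their last vertices and to an endpoint of a
strand, which lies in $Q$. The apex and the parts of the paths in $X_0$ form a
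connected set adjacent to each of $D_a,D_b,Q$. By \eqref{Q}, so do the two parts
into which $D_a$ and $D_b$ divide the cycle. This $K_{3,3}$ minor proves
\eqref{forest}.

By soundness, each $D_i$ has at least three neighbours outside $X$. By
\eqref{forest}, any $m\ge1$ of them therefore have at least $2m+1$ such
neighbours together.

Now let $\Sigma$ be as in (iv); we may assume it is finite. Let $Y$ be the union
of the components of $X\sm\Sigma$ that contain some $D_i$. Consider a component
$W$ of $Y\cup N_X(Y)$, containing $m$ of the sets $D_i$. Applying \eqref{ineq}
to $Y\cap W$ gives $2m+1\le|\Sigma\cap W|+1$. Summing over all $W$ proves (iv).
\end{proof}

\section{Splitting a task}\label{secSplit}

This section proves the recursion step.

\begin{lemma}\label{step}
To every non-trivial admissible task one can assign finitely many admissible
\emph{inner} tasks with the following property. For each choice of routes of the
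inner tasks there is a finite sequence of admissible tasks, the
\emph{successors}, depending only on the cores of these routes, such that:
\begin{enumerate}[\rm(i)]
\item the successors are subgraphs of the given task, and they include the inner
tasks and at least one trivial task;
\item for any routes of the other successors, the concatenation of all the routes
is a route of the given task;
\item the core of this route is the union of the cores of its constituents, and
these cores are disjoint except for the common terminals of consecutive
successors.
\end{enumerate}
\end{lemma}

Let $(I,x,y,F)$ be the given task. The construction also depends on an edge $t$
of $\partial I$, the \emph{target}. Any choice of $t$ will do for
Lemma~\ref{step}; we use it in Section~\ref{secLim} to guarantee progress.
Unless another disc is named, `damaged' means damaged in $I$.

\subsection{The strands and the inner tasks}

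We first choose the strands.
\begin{itemize}
\item If the task is simple, mark $t$ in case $F=\emptyset$. Exchange $x$ and
$y$ if necessary, so that $t$ does not precede the marked edge on $R$.
\item If the task is simple or of type (c), let $x^-x'$ be the last marked edge,
with $x^-$ before $x'$. The only strand is $P_1=xRx^-$. Put $y'=y$.
\item If the task is of type (a) or (b), let $x^-x'$ and $y'y^+$ be the last two
marked edges, with $x^-,x',y',y^+$ in this order on $R$. The strands are
$P_1=xRx^-$ and $P_2=y^+Ry$.
\end{itemize}

Let $P$ be the union of the strands. Choose $Z$ as in Section~\ref{secCap},
satisfying \eqref{U} and containing the endvertices of $t$ and of the marked
edges, as well as the linkage if there is one. Let $A$ and $X$ be given by
Lemma~\ref{cap}. The set $X$ has finitely many neighbours, and it has one
component $X_i$ for each strand $P_i$.

The arc $x'Ry'$ and the interior of $L$ avoid $X$. Let $\mathcal H$ be the
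$x'$--$y'$ chain of $I-X$. We claim that
\claim{chain}{$\mathcal H$ meets $L$ in a subarc $w_0Lw_1$. If there are two
strands then $w_0\ne w_1$. In type (c), $w_0$ is not after $s$.}

The subarc of $L$ between two vertices of $\mathcal H$ lies in $\mathcal H$, and
if there is one strand then $y\in\mathcal H$. This settles the simple case.

In a linked task, $\Lambda(x')$ avoids $A$. It also avoids $P_1$ and $P_2$,
since otherwise it would cross $\Lambda(x^-)$ or $\Lambda(y')$. Let $\ell$ be
its first vertex on $L$. In type (c), $\ell$ is not after $s$, and it lies on
the $x'$--$y$ arc that follows $\Lambda(x')$ to $\ell$ and then $L$. So
$\ell\in\mathcal H$. If there are two strands, $\Lambda(y')$ likewise avoids
$X$, and has a first vertex $\ell'\ne\ell$ on $L$. Then $\ell L\ell'$ is part of
an $x'$--$y'$ arc in $I-X$. This proves \eqref{chain}.

Next we choose a vertex $w$ of $w_0Lw_1$.
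\begin{itemize}
\item If the task is simple, let $d$ be the first vertex of $L$ after $x$ that
is damaged or incident with $t$. Let $w$ be the later of $d$ and $w_0$.
\item In type (a), let $w$ be the vertex of $w_0Lw_1$ nearest to $r$ along $L$.
\item In types (b) and (c), let $w=w_0$.
\end{itemize}

The \emph{inner tasks} are the blocks of $\mathcal H$ with their terminals. We
mark at most one edge among all of them: the edge of $L$ leaving $w$ towards $y$
if $w\ne w_1$, the edge of $L$ entering $w$ if $w=w_1\ne y$, and none if $w=y$.

A 2-connected block $B$ of $\mathcal H$ is indeed a disc. Each component of
$I-X-B$ has at most one neighbour in $B$, and so has a neighbour in $X$. Hence
there are finitely many such components, and finitely many vertices are damaged
in $B$. Moreover $G-B$ is connected, since each $X_i$ contains a damaged vertex.
So the inner tasks are trivial or simple.

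Now fix routes of the inner tasks. Their union is an $x'$--$y'$ arc $\pi'$
through $w$. Let $M$ be the union of their cores, or $M=\{y\}$ if $x'=y$. By
Lemma~\ref{gap}, $M$ is connected and has finitely many neighbours. It contains
$x',y'$ and $w$. All further choices will depend on $M$ only.

\subsection{Pieces and segments}

A \emph{piece} is a component of $I-X-M$. It is \emph{attached} if it has a
neighbour in $X$. Every component of $I-X-\mathcal H$ has at most one neighbour
in $\mathcal H$, and hence has a neighbour in $X$. A piece is either such a
component, or a gap of an inner route together with all such components adjacent
to it. Therefore
\claim{piece}{a piece has at most two neighbours in $M$, and if it has two then
both lie on $\pi'$. A piece that is not attached is a gap of an inner route.}

We next locate the attached pieces.
\claim{where}{An attached piece $K$ is adjacent to only one $X_i$, and it avoids
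$R$. If $K$ is adjacent to $X_1$ and meets $L$, then $K\cap L$ is an initial
segment of $L-x$ ending before $w$, and $K$ has a neighbour in $M$. The
symmetric statement holds for $X_2$.}

Indeed, a path through $X\cup K$ from $P_1$ to $P_2$ would cross an $x'$--$w$
path in $M$. A path through $X\cup K$ from a strand to the interior of $x'Ry'$
would cross $\pi'$. Finally, a path through $X\cup K$ from $P_1$ to a vertex
$\ell\in K\cap L$ would cross any path in $M$ from $x'$ to $xL\ell$. So $M$
avoids $xL\ell$, and \eqref{where} follows.

Call an attached piece $K$ \emph{pendant} if it meets $L$, and either it is
adjacent to $X_1$ and $w=w_0$, or it is adjacent to $X_2$ and $w=w_1$. Then $K$
is the component of $I-X-\mathcal H$ containing the interior of $xLw$ or $wLy$,
respectively, and $w$ is its only neighbour in $M$.
\claim{light}{If an attached piece $K$ is not pendant, then every non-empty
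subset of $V(I)$ whose damaged vertices all lie in $K$ has at least four
neighbours in $I$.}

If $K$ contains no damaged vertex, this is Lemma~\ref{disc}(ii). Otherwise $K$
has a damaged vertex on $L$. By the choice of $w$, this cannot happen if the
task is simple or of type (c). In types (a) and (b), the choice of $w$ and
\eqref{where} show that $K$ has at most one neighbour in $G-I$. Since $V(I)$ is
then sound, \eqref{light} follows.

Contract each cap to a vertex. By Lemma~\ref{cap}(i), the strands become finite
paths. The \emph{span} of an attached piece is the shortest subpath of a
contracted strand containing its neighbours in $X$. The span of an edge of the
contracted graph $X$ is the subpath between its endvertices.
\claim{span}{Let $T$ be the span of a piece or of an edge. Then no interior
vertex of $T$, and no other piece adjacent to an interior vertex of $T$, has a
neighbour in $M$ or in the part of $X$ outside $T$.}

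Otherwise we would find a path from the interior of $T$ to $x'$, or to the part
of $P$ outside $T$. It would cross the path that joins the ends of $T$ through
the given piece or edge.

By \eqref{span}, any two spans are nested or edge-disjoint. If the span of a
piece is a single uncontracted vertex, then the piece has at most three
neighbours in $I$. By \eqref{light} it is pendant, so its neighbours in $I$ are
$w$ and one of $x,y$. We call such a piece \emph{loose}.

A \emph{joint} is a vertex of $P\sm A$ that is interior to no span. The
endpoints of the strands are joints. For consecutive joints $p,q$ of a strand,
the \emph{segment} $S$ between them is induced by the part of $X$ from $p$ to
$q$, together with all attached pieces that are not loose and have their spans
between $p$ and $q$. We call $S$ \emph{spanned} if the whole subpath from $p$ to
$q$ is a span.

Two segments meet at most in a joint, and every edge between vertices of segments
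lies in a segment. So the chain of $I-M$ between the endpoints of a strand is
the concatenation of the $p$--$q$ chains of its segments. The blocks of these
chains, with their terminals, are the \emph{outer tasks}. Their marked edges are
specified below.

Each 2-connected block $B$ among them is a disc. Indeed, every component of
$I-M-B$ has at most one neighbour in $B$, and so has one in $M$. Hence finitely
many vertices are damaged in $B$, and $I-B$ is connected. As $I-B$ contains $x$
or $y$, also $G-B$ is connected.

The \emph{successors} are, in this order: the outer tasks along $P_1$, the edge
$x^-x'$, the inner tasks, and, if there are two strands, the edge $y'y^+$ and
the outer tasks along $P_2$.

\subsection{Spanned segments}\label{secSpan}

Let $S$ be a spanned segment between $p$ and $q$. If $S$ is a single edge, it is
a trivial task, so assume it is not. Then the arc $pPq$ lies in one 2-connected
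block $B$ of $S$. It is one of the $p$--$q$ arcs of $\partial B$; call the other
one $J$. By Lemma~\ref{disc}, every vertex of $B$ with a neighbour in $I-B$ lies
on $J$.

By \eqref{span}, a piece of $S$ with a neighbour in $M$ is adjacent to both $p$
and $q$. Two such pieces and an apex would form a $K_{3,3}$ minor with $p$, $q$
and $M$. So there is at most one. Call it $K$, and put $K=\emptyset$ if there is
none. By \eqref{span} and \eqref{where},
\claim{seg}{all neighbours of $S-\{p,q\}$ in $I-S$ lie in $N_M(K)$, and all
damaged vertices of $S\sm P$ lie in $K\cap L$.}

Moreover,
\claim{order}{if $K$ has two neighbours in $M$, then $J$ has a vertex $r_B$ such
that one of them has no neighbour on $J$ before $r_B$, and the other has none
after $r_B$.}

To see this, let $u,v$ be these neighbours in their order on $\pi'$. Suppose
that $a$ precedes $b$ on $J$, and that $au$ and $bv$ are edges. Then the arcs
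$pJau\pi'x'$ and $qJbv\pi'y'$ would cross. So we may take $r_B$ to be the last
neighbour of $v$ on $J$, or $p$ if there is none.

We now mark edges of $B$ so that $(B,p,q)$ becomes an admissible task and
\claim{good}{for every route of this task, no gap has a neighbour in $I-B$.
Moreover, $S-B$ is either empty, or connected with exactly two neighbours in
$I$, namely $w$ and a vertex of the route.}

A gap that meets $pPq$ avoids $J$ by Lemma~\ref{gap}(iii), and so has no
neighbour in $I-B$. Thus only gaps contained in $S\sm P$ need attention. Let
$F_B$ be the set of edges of $F$ on $pPq$.

\medskip
\textbf{Case I:} $F_B=\emptyset$ and $K$ is not pendant.

By \eqref{light} and \eqref{seg}, every non-empty subset of $S\sm P$ has at least
four neighbours in $I$. A component of $S-B$ would have at most three, so $S=B$.
If $K$ has two neighbours in $M$, mark an edge of $J$ incident with $r_B$;
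otherwise mark nothing. By Lemma~\ref{gap}(iii), a gap in $S\sm P$ is adjacent
to at most one vertex of $M$. It would have at most three neighbours in $I$, so
there is no such gap.

\medskip
\textbf{Case II:} $F_B=\emptyset$ and $K$ is pendant.

By symmetry assume that $K$ is adjacent to $X_1$, so that $p=x$. As $B$ is a
block, it meets $L$ in an initial arc $xLa$. A component of $S-B$ has at most
two neighbours in $I$, so it contains a damaged vertex, which lies on $L$
between $a$ and $w$. Hence there is at most one such component, and its
neighbours in $I$ are $a$ and $w$.

Let $d'$ be the last vertex of $L$ before $w$ that is damaged or incident with
$t$, possibly $d'=x$. Let $a'$ be the earlier of $a$ and $d'$. Note that $a'=a$
if $S\neq B$. Mark the edge of $L$ entering $a'$, unless $a'=x$. Then every
route contains $a'$.

A gap meeting $xLa'$ does not meet $J$ after $a'$. By Lemma~\ref{disc}(iii) it
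has no neighbour in $I-B$. Any other gap in $S\sm P$ would contain no damaged
vertex, and would have no neighbour in $I-B$ except $w$. This contradicts
Lemma~\ref{disc}(ii), so \eqref{good} holds.

\medskip
\textbf{Case III:} $F_B\ne\emptyset$.

Now the given task has type (b) or (c), and $S$ belongs to $P_1$. We mark the
edges of $F_B$.

If $K$ is not pendant, it avoids $L$, because $w=w_0$. If $K$ is pendant, it has
at most one neighbour in $G-I$ in type (b), and none in type (c) by
\eqref{chain}. In either case \eqref{seg} shows that $S\sm P$ has at most two
neighbours in $G-S$. As $V(I)$ is sound, it follows that $S=B$ and that no gap
lies in $S\sm P$. This proves \eqref{good}.

It remains to show that the new task is linked if $|F_B|\ge2$. Clearly $V(B)$ is
sound and $F_B$ is a matching. Let $\mathcal L$ be the set of paths of the
linkage that start at endvertices of edges in $F_B$.

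Suppose first that $K$ is not pendant. Then each path in $\mathcal L$ meets
$\{p,q\}\cup N_M(K)$. So $|F_B|=2$, and $K$ has two neighbours in $M$. Stop each
path when it reaches $p$ or $q$, or is about to leave $B$. The resulting paths
end on $J$, and by \eqref{order} the new task has type (a).

Suppose now that $K$ is pendant. Then $p=x$, and $J$ begins with $xLa$, where
$a$ is the predecessor of $w$ on $L$. The vertex $x$ has no neighbour in $M$,
since a path from $x$ to $x'$ through $M$ would cross a path from $q$ to $a$
through $K$. So $\{q,w\}$ separates $B$ from the rest of $I$.

Assume that $w$ is not after $s$. Then $w$ is the only vertex of $G-B$ adjacent
to the interior of $J$, and $a$ is the first vertex of $J$ after $x$ that is
damaged in $B$. Stop each path of $\mathcal L$ when it reaches $q$ or is about
to enter $w$. All but at most one of the resulting paths end at $q$ or on $xLa$,
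and the remaining one ends on $J$. So the new task has type (b).

Assume finally that $w$ is after $s$. By \eqref{chain} the given task has type
(b). Of the three paths $\Lambda(x'),\Lambda(y'),\Lambda(y^+)$, at most two end
after $s$. So $\Lambda(x')$ and all earlier paths end on $xLs\subseteq B$. As
$\Lambda(x')$ avoids $X$, it contains $w$. Therefore $\Lambda(x^-)$ contains
$q$, and its final segment from $q$ lies in $B$. The paths in $\mathcal L$ are
disjoint from these two paths, so they lie in $B-q$. None of them meets $J$
after $s$, since it would cross that final segment. As $s$ is the first vertex
of $J$ after $x$ that is damaged in $B$, the new task has type (c).

\subsection{Unspanned segments}\label{secUnspan}

Let $S$ be a segment that is not spanned. We first show that
\claim{small}{$V(S)\subseteq U$.}

An uncontracted end of a maximal span is a joint. So every maximal span in $S$
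has a cap as one of its ends. Let $T$ be a span with a cap $A_0$ as one end,
possibly $T=A_0$. Let $K$ be a piece with span $T$, or $K=\emptyset$ if $T$ is
the span of an edge. Let $Y$ be the connected set consisting of $K$, the part of
$X$ in $T$, and the pieces adjacent to the interior of $T$. The sets $Y$ of this
form cover $S$.

By \eqref{span}, a path entering $Y$ meets $N_M(K)$ or one of the ends of $T$.
The four guards of $A_0$ are disjoint and avoid all caps. So one of them avoids
$N_M(K)$ and both ends of $T$. This guard has an endpoint outside $T$, and hence
it avoids $Y$. It separates $A_0$ from the endpoints of the strand, and
therefore from the connected set $Z$. So $Y$ avoids $Z$. Since $Y$ is connected
and contains $A_0$, we obtain $Y\subseteq U$, which proves \eqref{small}.

In particular $V(S)$ is sound, and $S$ contains neither damaged vertices, nor
edges of $F$, nor the target. Next,
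\claim{meet}{if a non-empty connected set $D\subseteq S\sm P$ has at most two
neighbours in $S$, then it contains a non-empty connected set
$D'\subseteq A\sm P$ with $N_X(D')\subseteq N_S(D)$.}

Indeed, if $D$ avoided $A$ it would lie in a single piece, and by \eqref{piece}
it would have at most four neighbours in $G$. So $D$ meets $A$, and any
component of $D\cap A$ can serve as $D'$.

By \eqref{meet} and Lemma~\ref{cap}(iii), $S$ coincides with its chain between
its two joints. Let $B$ be a 2-connected block of this chain. Let $L_B$ be the
subarc of $P$ between its terminals, and $R_B$ the other arc of $\partial B$. By
Lemma~\ref{disc}(iii), no interior vertex of $L_B$ is damaged in $B$.

An \emph{ear} is a connected subset of $B\sm L_B$ with exactly two neighbours in
$B$. By Lemma~\ref{gap}(i) there are finitely many ears, and each meets $R_B$.
An ear meets $R_B$ in the interior of the subarc between its two neighbours; we
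call this subarc its \emph{interval}. Ears with edge-disjoint intervals are
disjoint and non-adjacent.

Mark a smallest set $F_B$ of edges of $R_B$ that contains an edge of every
interval, and put $j=|F_B|$. A gap of a route in $B$ would contain a vertex
damaged in $B$. It would thus meet $R_B$, avoid $L_B$, and be an ear. But every
ear contains an endvertex of a marked edge. So
\claim{nogap}{the routes of this task have no gaps.}

By the min--max theorem for intervals on a line, there are ears $D_1,\dots,D_j$
with edge-disjoint intervals. Each of these intervals contains exactly one
marked edge. Let $D'_i\subseteq D_i$ be given by \eqref{meet}, and put
$N=\bigcup_i N_B(D_i)$.

Suppose that $\Sigma$ meets all $N$--$L_B$ paths in $B$. A path in $X$ from some
$D_i'$ to $P$ stays in $B$ until it first reaches $P$. Between its last vertex
in $\bigcup_i D_i$ and that point, it contains an $N$--$L_B$ path avoiding
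$\bigcup_i D_i$. So Lemma~\ref{cap}(iv) applies to
$(\Sigma\cap X)\sm\bigcup_i D_i$, and $|\Sigma|\ge2j$.

By Menger's theorem there are $2j$ disjoint $N$--$L_B$ paths in $B$. In
particular $|N|=2j$. Every vertex of $N$ starts one of these paths, so they
avoid the $D_i$. Since $B$ is 2-connected, the endvertices of the $i$th marked
edge can be joined to $N_B(D_i)$ by two disjoint paths within
$D_i\cup N_B(D_i)$. Thus $F_B$ is a matching, and we have a linkage. The task is
simple if $j\le1$, and linked of type (b) otherwise.

\subsection{Completing the step}

\begin{proof}[Proof of Lemma~\ref{step}]
We have shown that all successors are admissible, and (i) is clear. The cores of
the inner routes lie in $M$, and the outer tasks lie in $I-M$. So the cores of
the successors meet only in common terminals of consecutive successors. By
Lemmas~\ref{jump} and~\ref{gap}(ii), their closures share no end. Hence the
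concatenation $\pi$ of the routes is an $x$--$y$ arc. Each edge of $F$ is a
trivial successor or is marked in Case~III, so $\pi$ is a route.

Let $v$ be a vertex of $I$ lying in none of these cores. By \eqref{nogap}, $v$
lies in a piece that is loose or not attached, or in one of the sets described in
\eqref{good}. Each of these sets is connected, avoids $\pi$, and has exactly two
neighbours in $I$, both on $\pi$. So $v$ lies in a gap of $\pi$.

Conversely, let $v$ lie in the core of the route $\pi_B$ of a successor $B$, but
not on $\pi_B$. The component of $B-V(\pi_B)$ containing $v$ lies in that core,
so it avoids $\pi$. It is not a gap of $\pi_B$, so it has at least three
neighbours on $\pi_B$. Thus $v$ lies in no gap of $\pi$. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secLim}

Let $ox,oy$ be two edges of $G$. Then $I_0=G-o$ is a 3-connected disc. Mark an
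edge of $\partial I_0$ that does not join $x$ to $y$. This gives a simple task
with terminals $x,y$. Each of its routes has at least three vertices, and so has
no gap. Thus its only core is $V(I_0)$.

We build a rooted tree $\mathcal T$ of tasks, with this task as its root. Trivial
tasks are leaves. The children of a non-trivial task are all its successors, for
all choices of cores of its inner tasks. By Lemma~\ref{gap}(i), each task has
finitely many children.

To choose the targets, fix an enumeration of $E(G)$. A non-trivial child that
contains the target of its parent inherits that target. Every other non-trivial
task takes the first edge on its boundary in the enumeration.

\subsection{Every vertex is reached}

\begin{lemma}\label{target}
No infinite branch of $\mathcal T$ has an eventually constant target.
\end{lemma}
\begin{proof}
Suppose that all tasks of an infinite branch have the target $t$ from some point
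on. By \eqref{small}, none of the later ones comes from an unspanned segment.
Every other non-trivial successor of a linked task has fewer marked edges than
its parent, and every other non-trivial successor of a simple task is simple. So
we may assume that all our tasks are simple. Each has a marked edge $e\neq t$,
since otherwise $t$ becomes a trivial successor and lies in no other successor.

For such a task $I$, the terminals and $e$ divide $\partial I$ into arcs. Let
$\alpha(I)$ be the one containing $t$, and let $\mu(I)$ be the number of damaged
vertices in its interior. Let $B$ be the next task on the branch. By
Lemma~\ref{disc}(iii), if $\alpha(B)\subseteq\alpha(I)$, then an interior vertex
of $\alpha(B)$ is damaged in $B$ only if it is damaged in $I$.

\medskip
\textbf{Case I:} $t$ lies on $R$.

Then $\alpha(I)=x'Ry$, and $B$ is an inner task by \eqref{where}. Its marked
edge lies on $L$, so $\alpha(B)=B\cap R$. Hence $\mu(B)\le\mu(I)$. In $B$, the
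target and the marked edge lie on different arcs, so Case~II applies to $B$.

\medskip
\textbf{Case II:} $t$ lies on $L$, so that $\alpha(I)=L$.

Suppose that $B$ is an inner task. By the choice of $w$, the edge $t$ lies on
$wLy$, and it is not the marked edge leaving $w$. So $d$ is not incident with
$t$, and is therefore a damaged interior vertex of $L$. The arc $\alpha(B)$ is a
subarc of $L$ after $w$, and so it misses $d$.

Suppose that $B$ is an outer task. Then an endvertex of $t$ lies in an attached
piece. By \eqref{where} and the choice of $w$ this piece is pendant, so $B$
arises in Case~II of Section~\ref{secSpan}. The edge $t$ lies on $xLa'$, and it
is not the marked edge entering $a'$. So $d'$ is a damaged interior vertex of
$L$. The arc $\alpha(B)$ is a subarc of $L$ before $a'$, and so it misses $d'$.

In both situations $\mu(B)<\mu(I)$.

\medskip
Thus the non-negative integer $\mu$ never increases along the branch, and it
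decreases at least at every second step. This is impossible.
\end{proof}

\begin{lemma}\label{finite}
Every vertex lies in only finitely many tasks of $\mathcal T$.
\end{lemma}
\begin{proof}
Otherwise the infinity lemma gives an infinite branch
$I_0\supseteq I_1\supseteq\cdots$ whose tasks have a common vertex. As $o$ is not
such a vertex, some common vertex $v$ has a neighbour that is not common. For
large $n$, the vertex $v$ is damaged in $I_n$ and so lies on $\partial I_n$.
Also, the set of edges of $I_n$ at $v$ is eventually constant. By
Lemma~\ref{disc}(iii), some edge $f$ at $v$ lies on $\partial I_n$ for all large
$n$.

By Lemma~\ref{target} the target changes infinitely often along the branch, and
a former target lies in no later task. Only finitely many edges precede $f$ in
the enumeration, so $f$ eventually becomes the target. It then remains the target
forever, contrary to Lemma~\ref{target}.
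\end{proof}

\subsection{The limit arc}

We claim that one can assign to each task of $\mathcal T$ the core of one of its
routes so that
\claim{cons}{the set assigned to a non-trivial task is the union of the sets
assigned to its successors, where the successors are those determined by the
sets assigned to its inner tasks.}

To satisfy \eqref{cons} at all depths less than $n$, choose arbitrary routes at
depth $n$ and concatenate towards the root, using Lemma~\ref{step}. Each level
of $\mathcal T$ is finite and each task has finitely many cores. So the infinity
lemma gives an assignment satisfying \eqref{cons} everywhere. From now on, the
core of a task means the set assigned to it.

Let $\mathcal C_0$ consist of the root. Obtain the sequence $\mathcal C_{n+1}$
from $\mathcal C_n$ by replacing each non-trivial task with its successors as in
\eqref{cons}. The cores of the tasks in $\mathcal C_n$ cover $V(I_0)$. Their
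closures are disjoint, except for the common terminals of consecutive tasks.

Since the end space is compact, for every $\varepsilon>0$ there is a finite set
$Z$ such that all components of $G-Z$ have diameter less than $\varepsilon$ in
the sphere. By Lemma~\ref{finite}, the non-trivial tasks of $\mathcal C_n$ avoid
$Z$ for large $n$. Hence
\claim{diam}{the largest diameter of a non-trivial task in $\mathcal C_n$ tends
to $0$.}

Give the root the interval $[0,1]$. Whenever a task is replaced, divide its
interval equally among its successors, in order. As one successor is always
trivial, a non-trivial task of $\mathcal C_n$ has an interval of length at most
$2^{-n}$.

Define $f\colon[0,1]\to|G|$ as follows. The interval of a trivial task is mapped
homeomorphically onto its edge, respecting the order of the terminals. Any other
point lies in the intervals of an infinite nested sequence of tasks. By
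\eqref{diam} the closures of their cores have exactly one common point, which we
take as its image. Then $f$ maps the interval of each task into the closure of
its core, and by \eqref{diam} it is continuous.

Suppose that $f(\sigma)=f(\tau)$ with $\sigma\ne\tau$. For large $n$, no interval
of $\mathcal C_n$ contains both points, so their image is the common terminal of
two consecutive tasks. By Lemma~\ref{finite} these tasks are trivial for large
$n$. But then $\sigma$ and $\tau$ both equal the common endpoint of their
intervals, a contradiction.

So the image of $f$ is an $x$--$y$ arc in $G-o$. By Lemma~\ref{finite}, each
vertex of $G-o$ lies in a trivial task of $\mathcal C_n$ for large $n$, and hence
on this arc. Adding $ox$ and $oy$ gives a Hamilton circle of $G$. This completes
the proof of Theorem~\ref{main}. \qed

\section{Outlook}

Soundness enters the proof in three ways. In \eqref{meet} it ensures that a piece
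missed by the inner routes creates no ear of its own. In Lemma~\ref{cap} it
provides two disjoint paths for each ear of a cap. In Section~\ref{secSplit} it
allows the strands of a linked task to pass the marked edges. If sets with four
neighbours accumulate at a facial end, then many consecutive boundary edges of a
cap may have to be marked, and our argument does not apply. This is the case of
Conjecture~\ref{conB} that our proof leaves open. A natural test for it, lying
between Theorems~\ref{five} and~\ref{counter}, is the following.

\begin{problem}
Does every locally finite 4-connected planar Cayley graph have a Hamilton circle?
\end{problem}

Our counterexample has degree eight, so Conjecture~\ref{conGM} may still hold for
the graphs classified in \cite{cubic}.

\begin{problem}
What is the least degree of a 3-connected planar Cayley graph with no Hamilton
circle? Is it greater than three?
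\end{problem}

\end{document}
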